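\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Questions}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\hind}{\mathsf{HIND}}
\DeclareMathOperator{\fp}{FP}
\DeclareMathOperator{\sk}{Sk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cu}{Cu}

\begin{document}

\title[Uncountable Hindman theorems in groups]{An uncountable Hindman theorem in a group requires large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Fern\'andez-Bret\'on's question of whether some group, or some cancellative semigroup, satisfies Hindman's theorem for uncountable sequences. We prove that the answer is negative unless there is an ineffable cardinal in $L$. In the absence of such a cardinal, every cancellative semigroup has a colouring with infinitely many colours, all of which occur among the finite products of any injective $\omega_1$-sequence.
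\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in infinitary Ramsey theory is to determine which partition theorems survive when one asks for an uncountable monochromatic structure. Ramsey's theorem survives, in the form of the Erd\H{o}s--Rado theorem, as long as the set being coloured is large enough. This paper deals with the same issue for Hindman's theorem. We begin with the relevant definitions.

\begin{definition}
Let $S$ be a semigroup and let $\vec x=\langle x_i\mid i<\alpha\rangle$ be a sequence in $S$.
\begin{enumerate}
\item For a nonempty $u=\{i_1<\cdots<i_k\}\subseteq\alpha$ we write $x_u=x_{i_1}\cdots x_{i_k}$. The set of all these \textbf{finite products} is denoted by $\fp(\vec x)$.
\item $\hind(S,\alpha)$ states that for every $c:S\longrightarrow 2$ there is an injective $\alpha$-sequence $\vec x$ in $S$ with $\fp(\vec x)$ monochromatic.
\item $S\nrightarrow[\omega_1]^{\fp}_\kappa$ states that there is a $c:S\longrightarrow\kappa$ such that $c[\fp(\vec x)]=\kappa$ for every injective $\omega_1$-sequence $\vec x$ in $S$.
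\item $S$ is \textbf{weakly cancellative} if, for all $a,b\in S$, each of the equations $ax=b$ and $xa=b$ has finitely many solutions.
\end{enumerate}
\end{definition}

Note that $S\nrightarrow[\omega_1]^{\fp}_\omega$ refutes $\hind(S,\alpha)$ for all uncountable $\alpha$. Hindman's theorem~\cite{hindman}, in the general form due to Galvin and Glazer (see~\cite{hindman-strauss}), yields $\hind(G,\omega)$ for every infinite group $G$. We will only need the following consequence, by compactness, of its version for unions~\cite{baumgartner}.

\begin{theorem}\label{finiteunions}
For all $k,r\in\mathbb N$ there is an $R\in\mathbb N$ with the following property. Whenever the nonempty subsets of $R$ are coloured with $r$ colours, there are nonempty $u_0,\ldots,u_k\subseteq R$, with $\max u_i<\min u_{i+1}$, all of whose nonempty unions have the same colour.
\end{theorem}

In the commutative case the uncountable situation is well understood. Fern\'andez-Bret\'on~\cite{fernandez} proved that $\hind(S,\omega_1)$ fails for every commutative cancellative semigroup $S$; as recorded in~\cite{carlucci-fernandez}, Malykhin and Protasov had earlier obtained this for Boolean and abelian groups, respectively. Fern\'andez-Bret\'on and Rinot~\cite{fernandez-rinot} improved the conclusion to $S\nrightarrow[\omega_1]^{\fp}_\omega$, and showed that the same statement with $\omega_1$ colours is consistent, but can also fail given a large cardinal. These arguments embed $S$ in a direct sum of countable groups and look at the size of the support of an element.

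Much less is known without commutativity. Free groups and free semigroups are handled in~\cite{fernandez} by means of the length of words. Milliken~\cite[Theorem 9]{milliken} showed that $\hind(G,|G|)$ fails for every group with $|G|=\kappa^+=2^\kappa$, but this says nothing about short sequences in large groups. In the positive direction, Carlucci and Fern\'andez-Bret\'on~\cite{carlucci-fernandez} obtained uncountable sequences in all large enough groups if one only considers products of adjacent terms. The general problem is \cite[Question 1]{fernandez}: is there a group, or a cancellative semigroup, $S$ such that $\hind(S,\alpha)$ holds for some uncountable $\alpha$? (That question also mentions one-sided cancellation. This is not enough for a negative answer, as the operations $xy=x$ and $xy=y$ show.) To our knowledge, even the consistency of a negative answer has remained open.

Our main result, Theorem~\ref{main}, is that \emph{every cancellative semigroup $S$ satisfies $S\nrightarrow[\omega_1]^{\fp}_\omega$, provided that no ordinal below $|S|$ is an ineffable cardinal in $L$}. Thus a negative answer is consistent relative to $\zfc$, and a positive answer has large cardinal strength. Under $\ch$ we also obtain $\omega_1$ colours, which extends the consistency result of~\cite{fernandez-rinot} to all groups. We do not decide whether the negative answer is a theorem of $\zfc$ alone.

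An arbitrary group comes with no notion of support or of length, so our task is to manufacture one. The second section shows, in $\zfc$, that the factors of a product can be defined from the product and finitely many constants. The third section uses our hypothesis on $L$ to remove the constants and to reach sequences of a very simple form, which we call towers. In the fourth section we define a length that grows slowly but unboundedly along every tower. We then colour by its logarithm, a device that goes back to Blass and Hindman~\cite{blass-hindman} and is also the basis of~\cite{fernandez}. The fifth section lists some open questions.

\section{Hulls of finite products}

From now on $S$ is an uncountable weakly cancellative semigroup whose underlying set is a cardinal $\lambda$. Let $\theta=(2^\lambda)^+$, and let $\mathfrak A$ be the structure $(H_\theta,\in)$ expanded by a well-ordering of $H_\theta$ and by constants for $\lambda$ and for the operation of $S$.

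For $Q\subseteq H_\theta$, we denote by $\sk(Q)$ the set of elements definable in $\mathfrak A$ with parameters from $Q$; this is an elementary submodel of $\mathfrak A$. For an ordinal $\gamma$, the hull $\sk(Q\cup\gamma)$ allows all ordinals \emph{below} $\gamma$ as parameters. We write $\sk(\vec x)$ for the hull of the set of terms of a sequence, and $M(g)=\sk(\{g\})$ for $g\in S$. A countable set that belongs to an elementary submodel is a subset of it, and so weak cancellativity gives the following:
\begin{equation}\label{twoofthree}
\text{if $M\prec\mathfrak A$ contains two of $x$, $y$, $xy$, then it contains the third.}
\end{equation}

We well-order the finite subsets of $\lambda$ by letting $p$ precede $p'$ when $\max(p\bigtriangleup p')\in p'$. The next definition is modelled on the standard and Dodd parameters of fine structure theory.

\begin{definition}
Let $Q\subseteq H_\theta$ and $a\in\sk(\lambda)$.
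\begin{enumerate}
\item The \textbf{parameter} $p(a/Q)$ is the least finite $p\subseteq\lambda$ such that $a\in\sk(Q\cup p)$. We write $p(a)$ for $p(a/\varnothing)$.
\item The \textbf{norm} $\|a\|_Q$ is the least $\gamma\leq\lambda$ such that $a\in\sk(Q\cup\gamma)$.
\end{enumerate}
\end{definition}

Both notions depend on $a$ only through $\sk(\{a\})$, and $a\in\sk(\{b\})$ implies $\|a\|_Q\leq\|b\|_Q$. By~\eqref{twoofthree}, for $x,y\in S$,
\begin{equation}\label{ultrametric}
\text{if $\|x\|_Q\neq\|y\|_Q$, then $\|xy\|_Q=\max\{\|x\|_Q,\|y\|_Q\}$.}
\end{equation}

\begin{lemma}\label{parameters}
Let $p=p(a/Q)=\{p_0>\cdots>p_{n-1}\}$.
\begin{enumerate}
\item $\sk(Q\cup\{a\})=\sk(Q\cup p)$.
\item The norm of $a$ over $Q\cup\{p_0,\ldots,p_{l-1}\}$ is $p_l+1$ if $l<n$, and is $0$ if $l=n$.
\item $p(a/Q\cup\gamma)=p\setminus\gamma$ for every $\gamma\leq\lambda$.
\end{enumerate}
In particular, if $\|a\|_Q=\alpha+1$ then $\alpha\in\sk(Q\cup\{a\})$.
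\end{lemma}

\begin{proof}
For (1), fix a formula, with parameters from $Q$, that defines $a$ from $p$. Then $p$ is the least finite subset of $\lambda$ from which this formula defines $a$, so $p\in\sk(Q\cup\{a\})$. For (2), note that $\{p_0,\ldots,p_{l-1}\}\cup r$ precedes $p$ for every finite $r\subseteq p_l$.

For (3), let $p'=p(a/Q\cup\gamma)$. Then $p'$ is at most $p\setminus\gamma$ and is disjoint from $\gamma$. On the other hand, $p$ is at most $p'\cup r$ for some finite $r\subseteq\gamma$, and so $p\setminus\gamma$ is at most $p'$.
\end{proof}

The following lemma says that a product determines its factors, as long as the first factor does not lower the parameter of the second.

\begin{lemma}\label{recover}
Let $C\subseteq H_\theta$ and $y,z\in S$. If $p(z/C)=p(z/C\cup\{y\})$, then $y,z\in\sk(C\cup\{yz\})$.
\end{lemma}

\begin{proof}
Let $g=yz$ and $p(z/C)=\{\alpha_0>\cdots>\alpha_{n-1}\}$. We show by induction on $l$ that $\alpha_l\in\sk(C\cup\{g\})$. This puts $z$ in that hull, and then also $y$ by~\eqref{twoofthree}.

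Let $Q=C\cup\{\alpha_0,\ldots,\alpha_{l-1}\}$ and $\alpha=\alpha_l$. Lemma~\ref{parameters}(2), applied over $C$ and over $C\cup\{y\}$, gives
\begin{equation}\label{independent}
z\in\sk(Q\cup(\alpha+1))\qquad\text{and}\qquad z\notin\sk(Q\cup\{y\}\cup\alpha).
\end{equation}
By the first of these statements and~\eqref{twoofthree}, $y$ and $g$ have the same parameter $q$ over $Q\cup(\alpha+1)$. By parts (1) and (3) of Lemma~\ref{parameters}, $q$ is contained both in $\sk(Q\cup\{y\})$ and in $\sk(Q\cup\{g\})$.

Put $Q'=Q\cup q$. Then $\|y\|_{Q'}\leq\alpha+1$, while $\|z\|_{Q'}=\alpha+1$ by~\eqref{independent}. If $\|y\|_{Q'}=\alpha+1$, then $\alpha\in\sk(Q'\cup\{y\})=\sk(Q\cup\{y\})$, which contradicts~\eqref{independent}. Hence $\|g\|_{Q'}=\alpha+1$ by~\eqref{ultrametric}, and so $\alpha\in\sk(Q'\cup\{g\})=\sk(Q\cup\{g\})$. By the induction hypothesis, the last hull equals $\sk(C\cup\{g\})$.
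\end{proof}

\begin{proposition}\label{constants}
For every $\omega_1$-sequence $\vec x$ in $S$ there are an uncountable $I\subseteq\omega_1$ and a finite set $C$ of terms of $\vec x$ such that, for all nonempty finite $u\subseteq I$,
\begin{equation*}
\sk(C\cup\{x_u\})=\sk(C\cup\{x_i\mid i\in u\}).
\end{equation*}
\end{proposition}

\begin{proof}
For each limit $j<\omega_1$, let $X_j=\{x_i\mid i<j\}$ and pick a finite $C_j\subseteq X_j$ with $p(x_j/C_j)=p(x_j/X_j)$. By Fodor's lemma, $C_j$ equals a fixed $C$ for all $j$ in a stationary set $I$. If $j\in I$ and $y\in S\cap\sk(X_j)$, then $p(x_j/C\cup\{y\})$ lies between $p(x_j/X_j)$ and $p(x_j/C)$, and thus equals both. So Lemma~\ref{recover} applies to $z=x_{\max u}$ and $y=x_{u\setminus\{\max u\}}$, and the result follows by induction on $|u|$.
\end{proof}

We close this section by naming the kinds of sequences that we will work with.

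\begin{definition}
Let $\vec x=\langle x_i\mid i<\alpha\rangle$ be a sequence in $S$, where $\alpha\leq\omega_1$.
\begin{enumerate}
\item A \textbf{condensation} of $\vec x$ is a sequence $\langle x_{u_j}\mid j<\alpha'\rangle$ such that $\max u_i<\min u_j$ whenever $i<j$. Condensations and subsequences of $\omega_1$-sequences are understood to have length $\omega_1$.
\item $\vec x$ is \textbf{independent} if $x_j\notin\sk(\{x_i\mid i<j\})$ for all $j$.
\item $\vec x$ is a \textbf{tower} if $M(x_i)\subsetneq M(x_j)$ whenever $i<j$, and $M(x_u)=M(x_{\max u})$ for every nonempty finite $u\subseteq\alpha$.
\end{enumerate}
\end{definition}

Since countable sets have countable hulls, every injective $\omega_1$-sequence has an independent subsequence. Passing to a condensation can only shrink the set of finite products. It preserves independence, by~\eqref{twoofthree}, and it preserves being a tower.

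\section{Towers of finite products}

Recall that a regular uncountable cardinal $\kappa$ is \textbf{ineffable} if for every sequence $\langle A_\alpha\mid\alpha<\kappa\rangle$ with $A_\alpha\subseteq\alpha$ there is a $B\subseteq\kappa$ such that $\{\alpha<\kappa\mid A_\alpha=B\cap\alpha\}$ is stationary. Throughout this section we assume:
\begin{equation*}
(\ast)_\lambda\qquad\text{no ordinal below $\lambda$ is an ineffable cardinal in $L$.}
\end{equation*}
Our goal is to show that every injective $\omega_1$-sequence in $S$ has a condensation which is a tower.

\subsection{Two consequences of the hypothesis}

For $N\prec\mathfrak A$, let $\beta(N)$ be the order type of $N\cap\theta$. We have $N\cap L_\theta\prec L_\theta$, so by G\"odel's condensation lemma the inverse of the transitive collapse is an elementary embedding $\pi_N:L_{\beta(N)}\longrightarrow L_\theta$. By the choice of $\theta$, an ordinal below $\lambda$ is ineffable in $L_\theta$ if and only if it is ineffable in $L$. We will use $(\ast)_\lambda$ only through the following standard fact.

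\begin{lemma}\label{ineffable}
Let $L_\beta$ and $L_\delta$ be models of $\zfc$ without Power Set, and let $\pi:L_\beta\longrightarrow L_\delta$ be elementary with critical point $\kappa$. If $\wp(\kappa)\cap L_\delta\subseteq L_\beta$, then $\kappa$ is ineffable in $L_\delta$.
\end{lemma}

\begin{proof}
Being a critical point, $\kappa$ is regular and uncountable in $L_\beta$. By coding, all subsets of $\kappa\times\kappa$ in $L_\delta$ belong to $L_\beta$, so $\kappa$ is also regular in $L_\delta$. Any sequence $\vec A\in L_\delta$ as in the definition of ineffability belongs to $L_\beta$, and so does $B=\pi(\vec A)(\kappa)$. Let $E=\{\alpha<\kappa\mid A_\alpha=B\cap\alpha\}$. Since $\pi(B)\cap\kappa=B$, we have $\kappa\in\pi(E)$. Every club $D\subseteq\kappa$ in $L_\delta$ belongs to $L_\beta$ and satisfies $\kappa\in\pi(D)$. Hence $D\cap E\neq\varnothing$ by elementarity.
\end{proof}

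\begin{proposition}\label{stable}
Every $\omega_1$-sequence in $S$ has a condensation $\vec z$ such that $\sk(\vec w)=\sk(\vec z)$ for every condensation $\vec w$ of $\vec z$.
\end{proposition}

\begin{proof}
Choose $\vec z$ so that $\beta=\beta(N)$ is as small as possible, where $N=\sk(\vec z)$. Let $\vec w$ be a condensation of $\vec z$ and let $N'=\sk(\vec w)\subseteq N$. By minimality $\beta(N')=\beta$, so $\sigma=\pi_N^{-1}\circ\pi_{N'}$ is an elementary embedding of $L_\beta$ into itself.

If $N'\neq N$, then some term $z$ of $\vec z$ is not in $N'$, and so $\sigma$ has a critical point $\kappa\leq\pi_N^{-1}(z)$. By Lemma~\ref{ineffable}, $\kappa$ is ineffable in $L_\beta$. Then $\pi_N(\kappa)\leq z<\lambda$ is ineffable in $L$, contrary to $(\ast)_\lambda$.
\end{proof}

The second consequence is a covering property. Its proof follows the pattern of Jensen's covering lemma and of Magidor's variant~\cite{magidor}. We need the following facts about the hierarchy $J_\gamma$ and its projecta $\gamma=\rho^0_\gamma\geq\rho^1_\gamma\geq\cdots$, where definability always allows parameters. They are due to Jensen~\cite[\S\S 2--3]{jensen}; see also~\cite[Chapter VI]{devlin}.
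\begin{itemize}
\item[(J1)] The subsets of $J_\gamma$ that belong to $J_{\gamma+1}$ are those definable over $J_\gamma$. Moreover, $J_\gamma$ is the union of an increasing chain $\langle S_\eta\mid\eta<\omega\cdot\gamma\rangle$ of its own elements.
\item[(J2)] For $n\geq1$, some $\Sigma_n(J_\gamma)$ function maps a subset of $\omega\cdot\rho^n_\gamma$ onto $J_\gamma$. If $\delta<\rho^n_\gamma$, then every $\Sigma_n(J_\gamma)$ subset of $J_\delta$ belongs to $J_\gamma$.
\item[(J3)] For $n\geq0$ and $\rho=\rho^n_\gamma$, there is an $E\subseteq J_\rho$ such that $(J_\rho,E)$ is amenable and every $\Sigma_{n+1}(J_\gamma)$ subset of $J_\rho$ is $\Sigma_1$ over $(J_\rho,E)$.
\end{itemize}

\begin{proposition}\label{covering}
Let $N\prec\mathfrak A$ have cardinality $\omega_1$, and let $X\subseteq N\cap\lambda$ be uncountable. Then $\omega_1\subseteq N$, and there is an uncountable $X'\subseteq X$ such that every countable subset of $X'$ is contained in a countable set belonging to $N$.
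\end{proposition}

\begin{proof}
Let $\beta=\beta(N)$, $\pi=\pi_N$ and $\bar\lambda=\pi^{-1}(\lambda)$, so that $\omega_1\leq\bar\lambda\leq\lambda$. Since $\omega_2\in N$ and $\omega_2\not\subseteq N$, the map $\pi$ has a critical point $\kappa$.

No $\mu$ with $\kappa<\mu\leq\bar\lambda$ is a cardinal in $L$. Otherwise we would have $\wp(\kappa)\cap L\subseteq L_\mu\subseteq L_\beta$, and $\kappa$ would be ineffable in $L$ by Lemma~\ref{ineffable}. Taking $\mu=\omega_1$, we see that $\kappa\geq\omega_1$, and so $\omega_1\subseteq N$.

Call $A\subseteq\bar\lambda$ \emph{good} if, for every countable $a\subseteq A$, the set $\pi[a]$ is contained in a countable member of $N$. We prove by induction on $\mu\leq\bar\lambda$ that every uncountable $A\subseteq\mu$ has an uncountable good subset. By the induction hypothesis we may assume that $A\cap\delta$ is countable for all $\delta<\mu$. Then every countable subset of $A$ is bounded below $\mu$.

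Suppose first that $\mu\leq\kappa$. A countable $a\subseteq A$ is contained in some nonzero $\delta<\kappa$. Since $\delta\in N$ and $|\delta|\leq\omega_1$, there is a surjection $f:\omega_1\longrightarrow\delta$ in $N$. Then $\pi[a]=a\subseteq f[\xi]\in N$ for some $\xi<\omega_1$. So $A$ itself is good.

Now suppose that $\mu>\kappa$, so that $\mu$ is not a cardinal in $L$. It suffices to find $\nu<\mu$, an uncountable $A_0\subseteq A$, and ordinals $\xi_x<\nu$ for $x\in A_0$, such that
\begin{equation}\label{localfunctions}
\text{for every countable $a\subseteq A_0$ there is a function $f\in L_\beta$ with $f(\xi_x)=x$ for all $x\in a$.}
\end{equation}
Indeed, $x\longmapsto\xi_x$ is then injective, so by the induction hypothesis there is an uncountable $A'\subseteq A_0$ with $\{\xi_x\mid x\in A'\}$ good. Given a countable $a\subseteq A'$, take $f$ as in~\eqref{localfunctions} and a countable $b\in N$ containing $\pi(\xi_x)$ for all $x\in a$. Then $\pi[a]\subseteq\pi(f)[b]\in N$, so $A'$ is good.

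If $\mu$ is not a cardinal in $L_\beta$, then a single surjection in $L_\beta$ from some $\nu<\mu$ onto $\mu$ yields~\eqref{localfunctions}. So assume that $\mu$ is a cardinal in $L_\beta$. In particular, $\omega\cdot\mu=\mu$ and $J_\mu=L_\mu$.

Let $\gamma\geq\mu$ be least such that $\rho^{n+1}_\gamma<\mu$ for some $n$, and take the least such $n$. There is such a $\gamma$: otherwise, by (J1) and (J2), all bounded constructible subsets of $\mu$ would be in $L_\mu$, and $\mu$ would not be a cardinal in $L_\beta$. The same facts and the minimality of $\gamma$ show that
\begin{equation}\label{nonewsets}
\text{if $\delta<\mu$, then every subset of $J_\delta$ that belongs to $J_\gamma$ belongs to $J_\mu$.}
\end{equation}

Put $\rho=\rho^n_\gamma\geq\mu$ and $\nu=\omega\cdot\rho^{n+1}_\gamma<\mu$. By (J2), some $\Sigma_{n+1}(J_\gamma)$ function $h$ maps a subset of $\nu$ onto $\mu$. Since $h\subseteq J_\rho$, by (J3) there are an amenable structure $(J_\rho,E)$ and a $\Sigma_0$ formula $\varphi$ over it such that
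\begin{equation*}
h(\xi)=x\iff(\exists w\in J_\rho)\,\varphi(w,\xi,x).
\end{equation*}
For each $x\in A$, choose $\xi_x<\nu$ and $\eta_x<\omega\cdot\rho$ such that $\varphi(w,\xi_x,x)$ holds for some $w\in S_{\eta_x}$. If $\omega\cdot\rho$ has uncountable cofinality, let $A_0=A$. Otherwise, let $A_0$ be an uncountable subset of $A$ on which the $\eta_x$ are bounded below $\omega\cdot\rho$.

In either case, for each countable $a\subseteq A_0$ there are $\eta<\omega\cdot\rho$ and $\delta<\mu$ such that $\eta_x\leq\eta$ and $x<\delta$ for all $x\in a$. The function
\begin{equation*}
f=\{(\xi,x)\in\nu\times\delta\mid(\exists w\in S_\eta)\,\varphi(w,\xi,x)\}\subseteq h
\end{equation*}
belongs to $J_\rho$ by amenability, and hence to $J_\mu\subseteq L_\beta$ by~\eqref{nonewsets}. This establishes~\eqref{localfunctions}.
\end{proof}

\subsection{Condensing to a tower}

The three propositions proved so far give a tower ``modulo finitely many constants''. The remaining work is to make those constants definable from every product.

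\begin{theorem}\label{towers}
Assume $(\ast)_\lambda$. Then every injective $\omega_1$-sequence in $S$ has a condensation which is a tower.
\end{theorem}

\begin{proof}
Pass to an independent subsequence, and then apply Propositions~\ref{stable}, \ref{constants} and~\ref{covering}, in that order. We obtain an independent condensation $\vec x$, a model $N$, and a finite set $C\subseteq N\cap S$ such that:
\begin{itemize}
\item[(a)] every condensation of $\vec x$ has hull $N$;
\item[(b)] $\sk(C\cup\{x_u\})=\sk(C\cup\{x_i\mid i\in u\})$ for every nonempty finite $u\subseteq\omega_1$;
\item[(c)] for every $\delta<\omega_1$, the set $\{x_i\mid i<\delta\}$ is contained in a countable $b_\delta\in N$.
\end{itemize}

By (a), $b_\delta$ is definable from finitely many $x_i$ with $i\geq\delta$. So by (b) there is a nonempty finite $u\subseteq\omega_1\setminus\delta$ with $b_\delta\subseteq\sk(C\cup\{x_u\})$. Hence we can recursively choose a condensation $\vec w$ of $\vec x$ such that $M_j=\sk(C\cup\{w_j\})$ contains all the $x_i$ that are factors of earlier terms of $\vec w$. The models $M_j$ increase with $j$.

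For $g\in\fp(\vec w)$, let $j(g)$ be the index of the last factor of $g$; this is well defined by independence. By (b),
\begin{equation}\label{moduloC}
\sk(C\cup\{g\})=M_{j(g)}\qquad\text{for all }g\in\fp(\vec w).
\end{equation}
Let $p_j$ be the parameter of the finite set $C\cup\{w_j\}$, so that $\sk(p_j)=M_j$. Every function from $\omega_1$ to the ordinals is non-decreasing on an uncountable set. So, after thinning out $\vec w$, we may assume that all the $p_j$ have the same size $n$, and that each entry of their decreasing enumerations is a non-decreasing function of $j$.

We prove by induction on $l\leq n$ that $\vec w$ has a condensation $\vec v$ with the following property:
\begin{equation}\label{agreement}
\text{for all $g\in\fp(\vec v)$, the sets $p(g)$ and $p_{j(g)}$ have the same $l$ largest elements.}
\end{equation}
For $l=0$ there is nothing to do. Suppose that $\vec v$ works for some $l<n$. Let $q_j$ be the set of the $l$ largest elements of $p_j$, let $\xi_j$ be the next element, and put $H_j=\sk(q_j\cup\xi_j)$. By Lemma~\ref{parameters}(2),
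\begin{equation*}
M_j\subseteq\sk(q_j\cup(\xi_j+1))\qquad\text{and}\qquad M_j\not\subseteq H_j.
\end{equation*}
By the same lemma, if $g\in\fp(\vec v)$ and $g\notin H_{j(g)}$, then the next element of $p(g)$ is $\xi_{j(g)}$. So we need a condensation of $\vec v$ all of whose finite products $g$ satisfy $g\notin H_{j(g)}$. If some final segment of $\vec v$ is like this, we are done. Otherwise $\vec v$ has a condensation $\vec y$ such that $y_i\in H_{j_i}$ for all $i$, where $j_i=j(y_i)$.

We claim that for every $\delta<\omega_1$ there are $\delta\leq i<k$ with $q_{j_i}\not\subseteq H_{j_k}$. If this fails for $\delta$, then, since $\xi_j$ is non-decreasing, we have $y_i\in H_{j_i}\subseteq H_{j_k}$ whenever $\delta\leq i\leq k$. By (a), $C$ is contained in the hull of finitely many $y_i$ with $i\geq\delta$. So $C\cup\{y_k\}\subseteq H_{j_k}$ for all large $k$. By~\eqref{moduloC} this gives $M_{j_k}\subseteq H_{j_k}$, a contradiction.

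Thus $\vec y$ has a condensation all of whose terms are products $y_iy_k$ with $i<k$ and $q_{j_i}\not\subseteq H_{j_k}$. Let $g$ be a finite product of this condensation, with last factor $y_iy_k$. Then $g=g'y_k$, where $g'\in\fp(\vec v)$ and $j(g')=j_i$. By~\eqref{agreement} we have $q_{j_i}\subseteq p(g')\subseteq M(g')$, and so $g'\notin H_{j_k}$. Since $y_k\in H_{j_k}$, it follows from~\eqref{twoofthree} that $g\notin H_{j_k}=H_{j(g)}$. This completes the induction.

Finally, let $\vec v$ satisfy~\eqref{agreement} for $l=n$. Every $g\in\fp(\vec v)$ has $p_{j(g)}\subseteq p(g)$ and $g\in M_{j(g)}$, so $M(g)=M_{j(g)}$. Hence $M(v_u)=M(v_{\max u})$ for all $u$, and the models $M(v_j)$ increase with $j$. They increase strictly because $\vec v$ is independent, so $\vec v$ is a tower.
\end{proof}

\section{Colourings and consistency results}

By Theorem~\ref{towers}, our colourings only have to take care of towers. For each model $M$ of the form $M(g)$, let
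\begin{equation*}
T_M=\{t\in S\mid M(t)=M\}.
\end{equation*}
These sets partition $S$ into countable pieces, and all elements of a given piece have the same parameter.

\subsection{Countably many colours}

In this subsection $S$ is cancellative. Fix a \textbf{weight} function $\wt:S\longrightarrow\mathbb N$ that is injective on each $T_M$ and satisfies $\wt(t)>|p(t)|$ for all $t$.

\begin{definition}
Let $g,b\in S$.
\begin{enumerate}
\item A factorization $g=t_1\cdots t_k$ is \textbf{admissible} if $M(t_1\cdots t_i)=M(t_i)$ for all $i\leq k$. Its \textbf{cost} is $\wt(t_1)+\cdots+\wt(t_k)$.
\item The \textbf{length} $\ell(g)\geq1$ is the least cost of an admissible factorization of $g$. (The factorization with a single factor is always admissible.)
\item If $\vec y$ is a tower with $k<\omega$ terms, we call $\cu(\vec y,b)=\{b\}\cup\{hb\mid h\in\fp(\vec y)\}$ a \textbf{cube of dimension $k$}.
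\end{enumerate}
\end{definition}

Upper bounds on the length of products from a tower will be immediate. The difficulty is to rule out unexpectedly cheap factorizations, and the next two lemmas do this. They are in the spirit of the theorem of Banakh, Protasov and Slobodianiuk~\cite{bps} that every infinite group splits into countably many sets containing no piecewise shifted $\fp$-set.

\begin{lemma}\label{constantnorm}
Let $Q\subseteq H_\theta$. Every cube of dimension $2k+1$ contains a cube of dimension $k$ on which $\|\cdot\|_Q$ is constant.
\end{lemma}

\begin{proof}
Let the cube be $\cu(\langle y_0,\ldots,y_{2k}\rangle,b)$. Put $\vec y^{\,-}=\langle y_0,\ldots,y_{k-1}\rangle$, $\vec y^{\,+}=\langle y_{k+1},\ldots,y_{2k}\rangle$ and $\gamma=\|y_k\|_Q$. By the definition of a tower, every $h\in\fp(\vec y^{\,-})$ satisfies $\|h\|_Q\leq\gamma$ and $\|hy_k\|_Q=\gamma$.

If the norm equals $\gamma$ throughout $\cu(\vec y^{\,+},b)$, we are done. Otherwise pick $b_0\in\cu(\vec y^{\,+},b)$ with $\|b_0\|_Q\neq\gamma$, and apply~\eqref{ultrametric}. If $\|b_0\|_Q>\gamma$, the norm is constant on $\cu(\vec y^{\,-},b_0)$. If $\|b_0\|_Q<\gamma$, it is constant on $\cu(\vec y^{\,-},y_kb_0)$.
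\end{proof}

\begin{lemma}\label{unbounded}
For every $m<\omega$ there is a $K(m)\geq1$ such that every cube of dimension $K(m)$ has an element of length greater than $m$.
\end{lemma}

\begin{proof}
We proceed by induction on $m$, starting with $K(0)=1$. Let $m\geq1$ and $k=K(m-1)$. Take $R$ as in Theorem~\ref{finiteunions} for $k$ and $2m$ colours, and let $K(m)=2^m(R+1)-1$. Suppose that $\ell\leq m$ on some cube of dimension $K(m)$.

Each element $g$ of the cube has the same parameter as the last factor of any of its admissible factorizations. Hence $|p(g)|<m$. Apply Lemma~\ref{constantnorm} with $Q=\varnothing$. By Lemma~\ref{parameters}(2), on the resulting cube either all parameters are empty, or they all have the same largest element $\alpha_0$. In the second case apply the lemma again with $Q=\{\alpha_0\}$, and continue in this way. After at most $m$ rounds we reach a cube on which $p(g)$ is constant. Dropping terms if necessary, we obtain a cube $\cu(\vec y,b)$ of dimension $R$ that lies in a single $T_M$, and on which $\ell\leq m$.

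For each nonempty $u\subseteq R$, fix an admissible factorization of $y_ub$ of cost at most $m$. Its last factor lies in $T_M$, and so is determined by its weight. Colour $u$ by this weight, together with whether the factorization has just one factor. By the choice of $R$, the tower $\vec y$ has a condensation $\langle z_0,\ldots,z_k\rangle$ such that the factorizations chosen for all the $z_ub$ end with the same $t$. Moreover, either all of them have just one factor or none does. Since $z_0b\neq z_1b$, none does.

So for each nonempty $u\subseteq k+1$ we can write $z_ub=g_ut$ with $\ell(g_u)\leq m-1$. Put $b'=g_{\{k\}}$. For nonempty $u\subseteq k$ we have
\begin{equation*}
g_{u\cup\{k\}}\,t=z_uz_kb=z_ub't,
\end{equation*}
and hence $g_{u\cup\{k\}}=z_ub'$ by cancellation. Thus $\ell\leq m-1$ on $\cu(\langle z_0,\ldots,z_{k-1}\rangle,b')$, contrary to the choice of $k$.
\end{proof}

We can now prove the main theorem of the paper.

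\begin{theorem}\label{main}
Let $S$ be a cancellative semigroup, and suppose that no ordinal below $|S|$ is an ineffable cardinal in $L$. Then $S\nrightarrow[\omega_1]^{\fp}_\omega$. In particular, $\hind(S,\alpha)$ fails for every uncountable $\alpha$.
\end{theorem}

\begin{proof}
The statement is vacuous for countable $S$, so assume that $S$ is uncountable. Define $c:S\longrightarrow\omega$ by letting $c(g)$ be the exponent of $2$ in the number $\lfloor\log_2\ell(g)\rfloor+1$.

Let $\vec x$ be an injective $\omega_1$-sequence in $S$. By Theorem~\ref{towers}, it has a condensation $\vec v$ which is a tower. By the pigeonhole principle, we may assume that all terms of $\vec v$ have the same weight $d$, so that $\ell(v_j)\leq d$ for all $j$. If $j>\max u$, then $M(v_uv_j)=M(v_j)$. Hence appending $v_j$ to an admissible factorization of $v_u$ gives an admissible factorization of $v_uv_j$, and so
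\begin{equation}\label{slow}
\ell(v_uv_j)\leq\ell(v_u)+d.
\end{equation}
On the other hand, $\fp(\vec v)$ contains the cube $\cu(\langle v_0,\ldots,v_{K-1}\rangle,v_K)$ for every $K<\omega$. So $\ell$ is unbounded on $\fp(\vec v)$ by Lemma~\ref{unbounded}.

Given a colour $r<\omega$, choose $k$ such that $2^k>d$ and the exponent of $2$ in $k+1$ is $r$. Take $u$ of least size with $\ell(v_u)\geq2^k$. Then $|u|\geq2$, and~\eqref{slow} gives $\ell(v_u)<2^k+d<2^{k+1}$. Therefore $c(v_u)=r$, and $v_u\in\fp(\vec x)$.
\end{proof}

\subsection{Uncountably many colours}

Under $\ch$, a diagonalization in the style of Milliken's~\cite{milliken} can replace the length function. This gives more colours, and weak cancellativity is enough.

\begin{theorem}\label{manycolours}
Assume $\ch$. Let $S$ be a weakly cancellative semigroup, and suppose that no ordinal below $|S|$ is an ineffable cardinal in $L$. Then $S\nrightarrow[\omega_1]^{\fp}_{\omega_1}$.
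\end{theorem}

\begin{proof}
Again we may assume that $S$ is uncountable. Each model $M=M(g)$ is countable. So we can define $c$ on $T_M$ in such a way that every infinite $A\subseteq T_M$ with $A\in M$ takes every colour in $M\cap\omega_1$: list the pairs formed by such a set and such a colour in type $\omega$, and use a fresh element of $T_M$ for each pair. This defines a colouring $c:S\longrightarrow\omega_1$.

By Theorem~\ref{towers}, it suffices to show that every $\zeta<\omega_1$ is a colour of some finite product of any given tower $\vec v$ of length $\omega_1$. Let $N=\sk(\vec v)=\bigcup_{j<\omega_1}M(v_j)$. By Proposition~\ref{covering}, $\omega_1\subseteq N$, and some infinite set $Y$ of terms of $\vec v$ is contained in a countable $b\in N$. By $\ch$, the model $N$ contains an enumeration of $\wp(b)$ in type $\omega_1$, and so $Y\in N$.

Choose $j$ above the indices of all elements of $Y$, and large enough that $Y$ and $\zeta$ belong to $M=M(v_j)$. The set $A=\{yv_j\mid y\in Y\}$ belongs to $M$. It is infinite by weak cancellativity, and it is contained in $T_M\cap\fp(\vec v)$ because $\vec v$ is a tower. Hence $\zeta\in c[A]$.
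\end{proof}

We summarize what these two theorems say about the question from~\cite{fernandez}.

\begin{corollary}\hfill
\begin{enumerate}
\item If $\hind(S,\alpha)$ holds for some cancellative semigroup $S$ and some uncountable $\alpha$, then there is an ineffable cardinal in $L$.
\item If $\zfc$ is consistent, then so is $\zfc$ together with the statement that $S\nrightarrow[\omega_1]^{\fp}_{\omega_1}$ for every weakly cancellative semigroup $S$. In particular, $\zfc$ does not then prove that some group satisfies $\hind(G,\omega_1)$.
\item Modulo a large cardinal hypothesis, the statement that every group $G$ satisfies $G\nrightarrow[\omega_1]^{\fp}_{\omega_1}$ is independent of $\zfc$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{main}. For (2), work in $L$, cut off at its first inaccessible cardinal if there is one. This model satisfies $\ch$ and has no ineffable cardinals, so Theorem~\ref{manycolours} applies to every weakly cancellative semigroup in it. For (3), combine (2) with~\cite[Theorem B2]{fernandez-rinot}, which states that, modulo a large cardinal hypothesis, the relation consistently fails for the additive group $\mathbb R$.
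\end{proof}

\section{Open questions}

Theorem~\ref{towers} does need some restriction on large cardinals. Suppose that $\lambda$ is measurable and $S$ is the Boolean group of cardinality $\lambda$. Using indiscernibles, one finds $\omega_1$ elements of a definable basis, none of which is in the hull of the others, and no condensation of such a sequence is a tower. So a proof in $\zfc$, if there is one, must handle sequences other than towers.

\begin{question}\hfill
\begin{enumerate}
\item Is it consistent, relative to large cardinals, that some group $G$ satisfies $\hind(G,\omega_1)$?
\item Does the existence of such a group imply that $0^\#$ exists?
\item Does $\zfc$ prove that there is an ordinal $\alpha$ such that $\hind(G,\alpha)$ fails for all groups $G$?
\end{enumerate}
\end{question}

\end{document}
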